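\documentclass[a4paper,UKenglish]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mat}{\mathrm{M}}
\newcommand{\gl}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\enve}{\mathrm{Env}}
\DeclareMathOperator{\rk}{rk}

\title{Finite Matrix Monoids:\\ Doubly Exponential Size, Singly Exponential Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every infinite, finitely generated monoid of rational $d\times d$ matrices has an element of infinite order that is a product of $2^{O(d)}$ generators. The same argument decides finiteness in deterministic time $2^{O(d)}n^{O(1)}$ on inputs of size $n$. The finite monoids themselves can be far larger: the maximum cardinality for two generators is $\exp(\exp(d^{1+o(1)}))$. We also show that membership in a finite matrix monoid is NP-hard in logarithmic dimension, where finiteness is now in polynomial time.
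\end{abstract}

\section{Introduction}
\subsection{Main Results}

Let $X\subseteq\mat_d(\Q)$ be a finite set of matrices and let $X^*$ be the monoid it generates. A matrix is \emph{torsion} if it has finitely many powers. McNaughton and Zalcstein~\cite{MZ} proved that $X^*$ is finite as soon as all its elements are torsion. We study three quantitative questions raised by this theorem.
\begin{enumerate}
\item {\bf Witnesses}: how long must a product be to show that $X^*$ is infinite?
\item {\bf Cardinality}: what is the largest size $N(d,m)$ of a finite submonoid of $\mat_d(\Q)$ with at most $m$ generators?
\item {\bf Complexity}: how hard are the \emph{Finiteness Problem} (is $X^*$ finite?) and the \emph{Finite Membership Problem} (given that it is, does it contain a given matrix?)
\end{enumerate}
Throughout, $n$ is the bit length of the input. Our first two results are single-exponential bounds for finiteness.

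\begin{theorem}\label{thm:witness}
If $X^*$ is infinite, then some product of at most $56\,d^3\,640^d$ generators is not torsion.
\end{theorem}

\begin{theorem}\label{thm:algorithm}
The Finiteness Problem is decidable in deterministic time $2^{O(d)}n^{O(1)}$.
\end{theorem}

No method that lists the monoid can achieve this running time, because finite monoids can have doubly exponential size.

\begin{theorem}\label{thm:size}
For all $d,m\geq2$,
\[
\lfloor m/(d-1)\rfloor^{\,2^{d-1}-1}\;\leq\; N(d,m)\;\leq\;2^{O(d^3\log d)\,(m+1)^d}.
\]
Moreover $N(d,2)\geq 2^{2^{\Omega(d/\sqrt{\log d})}}$. Both lower bounds are attained by nonnegative integer matrices. In particular, $\log\log N(d,m)=d^{1+o(1)}$ whenever $2\leq m\leq d^{O(1)}$.
\end{theorem}

The construction behind the lower bounds also separates the two decision problems.

\begin{theorem}\label{thm:membership}
The Finite Membership Problem is NP-hard for $d=O(\log n)$. Under the Exponential Time Hypothesis (ETH), there is $\varepsilon>0$ such that for every fixed $d\geq4$ it cannot be solved in time $O(n^{\varepsilon2^d})$.
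\end{theorem}

We do not settle whether the Finiteness Problem is in polynomial time in unrestricted dimension.

\subsection{Context and Related Work}

Mandel and Simon~\cite{MS} and Jacob~\cite{Jacob} showed in 1977 that $N(d,m)$ is finite, with non-elementary estimates. Bumpus et al.~\cite{BHKST} proved that every element of a finite monoid is a product of $2^{O(d^2\log d)}$ generators. This gives $N(d,m)\leq m^{2^{O(d^2\log d)}}$. For irreducible monoids the maximum size is $2^{\Theta(d^2)}$~\cite{KR}. Theorem~\ref{thm:size} shows that, without irreducibility, the second exponential is unavoidable.

Our starting point is the work of Ait El Manssour, Guttenberg, Lhote, Shirmohammadi and Worrell~\cite{AGLSW}. They bound the bit size of the entries in a finite monoid by a polynomial in $n$. They deduce that finiteness is in PSPACE and that finite membership is PSPACE-complete. Their two algorithms are the same search through the monoid. Together with~\cite{BHKST}, such a search is polynomial for fixed $d$, with an exponent that is exponential in $d$. Under ETH, Theorem~\ref{thm:membership} shows that such an exponent is needed for membership. Theorem~\ref{thm:algorithm} shows that for finiteness the exponent is an absolute constant. Polynomial-time finiteness tests are known for groups~\cite{BBR} and for nonnegative integer matrices~\cite{WS}.

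Several of our tools are borrowed. Exterior powers are used to study matrix monoids in~\cite{HOPW,BHKST}. Attaching a group to an irreducible representation is the basis of the Clifford--Munn--Ponizovskii theory~\cite{Steinberg}; it is used quantitatively in~\cite{AS,KR}. Testing a group by an invariant quadratic form comes from~\cite{BBR}. The new step in Theorems~\ref{thm:witness} and~\ref{thm:algorithm} is to reach one group for each irreducible constituent of the exterior algebra, at the price of doubling the word length at each drop in rank. This avoids multiplying exponential bounds across $d$ ranks.

The lower bounds use Zimin words and automata that track leftmost occurrences of subwords. We add generic weights, so that a product remembers exponentially many of its letters. The upper bound in Theorem~\ref{thm:size} extends Sch\"utzenberger's trace argument~\cite[Chapter~9]{BR}, using an expansion in blocks like the one in~\cite{AGLSW}.

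\section{Preliminaries}

Matrices act on row vectors. We write $X^{\leq k}$ for the set of products of at most $k$ generators, including the identity. The linear span of $X^*$ is the \emph{enveloping algebra} $\enve(X)$. If it has dimension $k$, then it has a basis in $X^{\leq k-1}$, which is found by breadth-first search.

\subsection{Traces and Integrality}

The eigenvalues of a torsion matrix in $\mat_d(\Q)$ are zero or roots of unity. Its trace is therefore an integer in $[-d,d]$.

By Dickson's theorem, the Jacobson radical of an algebra $E\subseteq\mat_d(\Q)$ is
\[
J(E)=\{a\in E\mid\tr(ab)=0\text{ for all }b\in E\}.
\]
It acts as zero in every irreducible representation of $E$, and every quotient of $E/J(E)$ is semisimple. If $X$ is irreducible then $J(\enve(X))=0$, so the trace form on $\enve(X)$ is nondegenerate.

We use two algorithms as subroutines.

\begin{theorem}[{\cite[Section~7]{AGLSW}}]\label{thm:integrality}
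The set $X$ is conjugate to a set of integer matrices if and only if $X^*$ has a common denominator. This can be decided, and a conjugating matrix found, in polynomial time.
\end{theorem}

\begin{theorem}[\cite{BBR}]\label{thm:bbr}
Finiteness of a finitely generated subgroup of $\gl_d(\Q)$ is decidable in deterministic polynomial time.
\end{theorem}

A failure of integrality always has a short witness.

\begin{lemma}\label{lem:shirshov}
If all elements of $X^{\leq2d}$ are torsion, then $X$ is conjugate to a set of integer matrices.
\end{lemma}
\begin{proof}
The ring generated by $X$ satisfies the standard identity of degree $2d$, by the Amitsur--Levitzki theorem. Shirshov's theorem~\cite[Chapter~7]{Lothaire} says that a finitely generated ring with this identity is a finitely generated $\Z$-module, provided all products of at most $2d$ generators are integral over $\Z$. Torsion matrices are integral over $\Z$. Hence $X^*$ has a common denominator, and Theorem~\ref{thm:integrality} applies.
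\end{proof}

\subsection{Exterior Powers}

Let $\Lambda^r(a)$ be the matrix of $r\times r$ minors of $a$, with $\Lambda^0(a)=1$. The map $\Lambda^r$ is multiplicative, and $\Lambda^r(a)\neq0$ if and only if $\rk a\geq r$. Put $\Lambda=\Lambda^0\oplus\cdots\oplus\Lambda^d$. This representation has dimension $2^d$.

Call a function from $X^*$ to a vector space \emph{cubic} if its value at $w$ is a polynomial of degree at most three in the entries of $\Lambda(w)$.

\begin{lemma}\label{lem:test}
In time $2^{O(d)}n^{O(1)}$ one can compute a set $W$ of at most $64^d$ products, each of length less than $64^d$, such that every cubic function that vanishes on $W$ vanishes on $X^*$.
\end{lemma}
\begin{proof}
One entry of $\Lambda(w)$ is the constant $1$, so cubic functions are linear in $\Lambda(w)^{\otimes3}$. These matrices span an algebra of dimension at most $64^d$. Choose $W$ by breadth-first search so that it gives a basis of this algebra.
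\end{proof}

\section{From Monoids to Groups}\label{sec:reduction}

In this section $X$ consists of integer matrices and $W$ is the set from Lemma~\ref{lem:test}. We reduce the finiteness of $X^*$ to that of $2^{O(d)}$ groups with short generators.

\subsection{The Group at a Stable Matrix}

A matrix $z\in X^*$ is \emph{stable} if $\rk z^2=\rk z$. Equivalently, $z$ acts invertibly on its row space $R$, in which case $\Q^d=R\oplus\ker z$. For $w\in X^*$, let $g_z(w)$ be the restriction of $zwz$ to $R$, and let $\delta_z(w)=\det g_z(w)$. We record three properties.
\begin{itemize}
\item The map $g_z(w)$ determines $zwz$, and it maps the lattice $R\cap\Z^d$ into itself.
\item We have $\delta_z(w)\neq0$ if and only if $\rk(zwz)=\rk z$.
\item Both $g_z(w)$ and $\delta_z(w)$ are linear in $\Lambda(w)$, the latter by the Cauchy--Binet formula.
\end{itemize}
Define
\[
G_z=\{g_z(w)\mid w\in X^*,\ \delta_z(w)\neq0\},\qquad
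Y_z=\{g_z(w)\mid w\in W,\ \delta_z(w)\neq0\}.
\]
The set $G_z$ is a subsemigroup of $\gl(R)$. We call $z$ \emph{tame} if $G_z$ is finite. Then $G_z$ is a finite group, so $\delta_z$ takes values in $\{-1,0,1\}$. For $z=0$ the group is trivial and $\delta_z=1$.

\begin{lemma}\label{lem:tame}
A stable matrix $z$ is tame if and only if $Y_z$ generates a finite group.
\end{lemma}
\begin{proof}
One direction holds because $Y_z\subseteq G_z$. Conversely, a finite group generated by $Y_z$ preserves a positive definite form $Q$ on $R$. The cubic function
\[
w\longmapsto\delta_z(w)\,\bigl(g_z(w)\,Q\,g_z(w)^T-Q\bigr)
\]
vanishes on $W$, and hence on $X^*$. So every element of $G_z$ preserves $Q$. Only finitely many isometries of $Q$ map the lattice $R\cap\Z^d$ into itself.
\end{proof}

\subsection{A Criterion for Finiteness}

Let $\pi$ be a monoid morphism from $X^*$ to an algebra. We say that a stable matrix $z$ \emph{controls} $\pi$ if $\pi(z)\neq0$ and, for all $w\in X^*$,
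\[
\pi(zwz)\neq0\quad\Longrightarrow\quad\rk(zwz)=\rk z .
\]

\begin{proposition}\label{prop:criterion}
If every composition factor of $\Lambda$ is controlled by a tame matrix, then $X^*$ is finite.
\end{proposition}
\begin{proof}
By the McNaughton--Zalcstein theorem it is enough to show that each $a\in X^*$ is torsion. The matrix $b=a^d$ is stable. Let $s$ be its rank and $R$ its row space. All positive powers of $b$ have rank $s$, so $\Lambda^s(b)$ is not nilpotent. Hence $\sigma(b)\neq0$ for some composition factor $\sigma$ of $\Lambda^s$.

Let $z$ be a tame matrix that controls $\sigma$. From $\sigma(z)\neq0$ we get $\Lambda^s(z)\neq0$, so $\rk z\geq s$. Since $\sigma$ is irreducible, there is $u\in X^*$ with $\sigma(zub)\neq0$, and then $v\in X^*$ with $\sigma(zubvz)\neq0$. Control gives
\[
\rk z=\rk(zubvz)\leq s\leq\rk z .
\]
Thus $zub$ has row space $R$, and $vz$ is injective on $R$.

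As $b$ acts invertibly on $R$, each matrix $zub^jvz$ with $j\geq1$ has rank $s=\rk z$. By tameness, two of them coincide, say for $j\neq k$. Then $zub\,(b^{j-1}-b^{k-1})\,vz=0$. It follows that $b^{j-1}$ and $b^{k-1}$ agree on $R$, that is, $b^j=b^k$.
\end{proof}

\subsection{Finding Controlling Matrices}

Put $E=\enve(\Lambda(X))$. It is not known how to compute a composition series over $\Q$ in polynomial time, so we work with semisimple quotients of $E$ instead. Call a product \emph{short} if it has length at most $3\cdot128^d$.

\begin{lemma}\label{lem:descent}
Let $I$ be a proper ideal of $E$ containing $J(E)$, and let $\pi(a)=\Lambda(a)+I$. There is a short stable product $z$ that either is not tame, or is tame and controls $\pi$.
\end{lemma}
\begin{proof}
Start with $y=\id$ and run the following steps, which maintain $\pi(y)\neq0$.
\begin{enumerate}
\item Choose $v\in W$ with $\pi(yvy)\neq0$. If $\rk(yvy)<\rk y$, replace $y$ by $yvy$ and repeat this step. Otherwise put $z=yv$.
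\item If $z$ is not tame, return $z$.
\item If some $w\in W$ has $\rk(zwz)<\rk z$ and $\pi(zwz)\neq0$, replace $y$ by $zwz$ and go to Step~1. Otherwise return $z$.
\end{enumerate}

The choice in Step~1 is possible. If it were not, Lemma~\ref{lem:test} would give $\pi(y)(E/I)\pi(y)=0$. Then $\pi(y)$ would generate a nonzero nilpotent ideal in the semisimple algebra $E/I$.

Suppose that $\rk(yvy)=\rk y$. Then $vy$ acts invertibly on the row space of $y$, so $z^2y=y(vy)^2$ has the same rank as $y$. Hence $z$ is stable and $\rk z=\rk y$. Also $\pi(z)\neq0$, since $\pi(zy)\neq0$.

If $z$ is returned in Step~3, then it is tame, and the cubic function
\[
w\longmapsto\bigl(1-\delta_z(w)^2\bigr)\,\pi(zwz)
\]
vanishes on $W$. It therefore vanishes on $X^*$, so $z$ controls $\pi$.

Every replacement lowers the rank of $y$, so there are at most $d$ replacements. With $K=64^d$, each one turns a length $\ell$ into a length at most $2\ell+3K$. Thus $y$ has length at most $3K(2^d-1)$, and $z$ is short.
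\end{proof}

\begin{proposition}\label{prop:reduction}
The monoid $X^*$ is infinite if and only if some short stable product is not tame. This can be decided in time $2^{O(d)}n^{O(1)}$.
\end{proposition}
\begin{proof}
Start with $I=J(E)$. While $I\neq E$, apply Lemma~\ref{lem:descent}. If the resulting $z$ is not tame, stop: $X^*$ is infinite. Otherwise replace $I$ by $I+E\Lambda(z)E$. This strictly enlarges $I$, so there are at most $\dim E\leq4^d$ rounds.

Suppose that we reach $I=E$, and let $\sigma$ be a composition factor of $\Lambda$. It vanishes on $J(E)$ but not on $E$. So there is a first round whose matrix $z$ has $\sigma(z)\neq0$. In that round $\sigma$ factors through $E/I$. Since $z$ controls the map to $E/I$, it controls $\sigma$. By Proposition~\ref{prop:criterion}, $X^*$ is finite.

For the running time, note that every product that occurs has length $2^{O(d)}$. Its entries therefore have $2^{O(d)}n^{O(1)}$ bits. The radical is the solution space of a linear system. Each later ideal is spanned by $J(E)$ and the matrices $\Lambda(uzv)$, where $u,v\in W$ and $z$ comes from an earlier round. Thus each test $\pi(a)\neq0$ is linear algebra on data of size $2^{O(d)}n^{O(1)}$. Tameness is tested by Lemma~\ref{lem:tame} and Theorem~\ref{thm:bbr}. There are $2^{O(d)}$ tests in all.
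\end{proof}

\section{Finiteness and Short Witnesses}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
A finite monoid has a common denominator. By Theorem~\ref{thm:integrality}, in polynomial time we either learn that $X^*$ is infinite or conjugate $X$ to integer matrices. In the second case, apply Proposition~\ref{prop:reduction}.
\end{proof}

For Theorem~\ref{thm:witness} we also need short witnesses in groups. A finite subgroup of $\gl_r(\Q)$ can have $2^rr!$ elements, so we count orbits of short lattice vectors instead. We use the standard packing bound: if all nonzero vectors of a lattice of rank $r$ have norm at least $\lambda$, then at most $(2c+1)^r$ lattice vectors have norm at most $c\lambda$. This holds for any norm.

\begin{lemma}\label{lem:group}
Let $Y$ be a finite set of nonsingular integer $r\times r$ matrices, and put $\ell(r)=8r^35^r$. If all elements of $Y^{\leq\ell(r)}$ are torsion, then $Y^*$ is finite.
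\end{lemma}
\begin{proof}
The generators have finite order, so $\Gamma=Y^*$ is a subgroup of $\gl_r(\Z)$. We use induction on $r$.

\textbf{Irreducible case.} Choose a basis $b_1,\ldots,b_k\in Y^{\leq r^2}$ of $\enve(Y)$, where $k\leq r^2$. Let $g=\sum_i\gamma_ib_i$ be a product of length at most $\ell(r)-r^2$. Its coordinates solve the nonsingular system
\[
\sum_i\gamma_i\,\tr(b_ib_j)=\tr(gb_j)\qquad(1\leq j\leq k).
\]
All these traces are integers in $[-r,r]$. Cramer's rule gives $\sum_i|\gamma_i|\leq k\cdot k!\,r^k\leq2^{5r^3}$.

Define norms $\|x\|_j=\max\{|xg|:g\in Y^{\leq j}\}$, where $|\cdot|$ is Euclidean length. Let $\lambda_j$ be the least value of $\|x\|_j$ on $\Z^r\setminus\{0\}$. The estimate above gives
\[
\lambda_{r^2}\leq\lambda_j\leq2^{5r^3}\lambda_{r^2}\qquad\text{for }r^2\leq j\leq\ell(r)-r^2 .
\]
Put $T=5^r$. This range contains $5r^3+1$ consecutive intervals of length $T$. Hence $\lambda_{j+T}\leq2\lambda_j$ for some $j$.

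Choose $x\in\Z^r\setminus\{0\}$ with $\|x\|_{j+T}=\lambda_{j+T}$. Then $\|xg\|_j\leq2\lambda_j$ for all $g\in Y^{\leq T}$. By the packing bound, $xY^{\leq T}$ has at most $T$ elements. So two consecutive sets in the chain $xY^{\leq0}\subseteq\cdots\subseteq xY^{\leq T}$ are equal, and the orbit $x\Gamma$ is finite. By irreducibility it spans $\Q^r$. Thus $\Gamma$ is finite.

\textbf{Reducible case.} In a suitable basis of $\Z^r$, every $g\in\Gamma$ has the form
\[
g=\begin{pmatrix}A(g)&C(g)\\0&B(g)\end{pmatrix}.
\]
By induction $A(\Gamma)$ and $B(\Gamma)$ are finite. Suppose that $\Gamma$ is infinite. Then some $g_0\in\Gamma$ has $A(g_0)=\id$, $B(g_0)=\id$ and $C(g_0)\neq0$.

An $s$-dimensional rational representation of a finite group is spanned by vectors whose orbits have size at most $3^s$. To see this, split it into irreducible summands, and in each summand take the shortest nonzero vectors of an invariant lattice under an invariant norm.

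We can therefore choose a row vector $x$ and a column vector $y$ such that $xC(g_0)y\neq0$ and the subgroup
\[
\Gamma_0=\{g\in\Gamma\mid xA(g)=x,\ B(g)y=y\}
\]
has index at most $3^r$. Since $C(gh)=A(g)C(h)+C(g)B(h)$, the map $\chi(g)=xC(g)y$ is a homomorphism from $\Gamma_0$ to $(\Q,+)$. It is nonzero at $g_0$.

The graph of right cosets of $\Gamma_0$, with edges labelled by $Y$, is strongly connected. For each coset $i$, choose products $p_i$ and $q_i$ of length less than $3^r$ that lead from $\Gamma_0$ to $i$ and back, both empty for $i=\Gamma_0$. By Schreier's lemma, $\Gamma_0$ is generated by the elements
\[
p_i\,a\,p_j^{-1}=(p_i\,a\,q_j)(p_jq_j)^{-1},
\]
where $a\in Y$ labels an edge from $i$ to $j$. So $\chi$ is nonzero on some $p_iaq_j$ or some $p_jq_j$. This product has infinite order and length less than $2\cdot3^r\leq\ell(r)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:witness}]
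By Lemma~\ref{lem:shirshov} we may assume that $X$ consists of integer matrices. Proposition~\ref{prop:reduction} gives a short stable product $z$ that is not tame. By Lemma~\ref{lem:tame}, $Y_z^*$ is infinite. The elements of $Y_z$ preserve a lattice, so by Lemma~\ref{lem:group} some product of at most $\ell(d)$ of them is not torsion. It is the restriction of a product of matrices $zwz$ with $w\in W$, each of length at most $7\cdot128^d$. That product is not torsion either, and its length is at most $7\cdot128^d\cdot8d^35^d=56\,d^3\,640^d$.
\end{proof}

\section{Cardinality of Finite Monoids}

This section proves Theorem~\ref{thm:size}. We describe matrices by weighted automata. Entry $(i,j)$ of the matrix of a word is the total weight of the runs from $i$ to $j$ on that word. Transitions have weight $1$ unless stated otherwise.

\subsection{A Product that Remembers Exponentially Many Letters}\label{sec:basic}

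Fix $h,q\geq1$. The automaton $\mathcal A$ has states $0,1,\ldots,h$. Its letters are the pairs $(j,c)$ with \emph{level} $j\in\{1,\ldots,h\}$ and \emph{colour} $c\in\{1,\ldots,q\}$. On the letter $(j,c)$:
\begin{itemize}
\item every state other than $j$ has a loop;
\item state $j$ has a transition of weight $\theta_{j,c}$ to every state $i<j$.
\end{itemize}

\begin{lemma}\label{lem:basic}
The monoid of $\mathcal A$ is finite for every choice of weights. For suitable positive integer weights it has at least $q^{2^h-1}$ elements.
\end{lemma}
\begin{proof}
A run in state $j$ leaves that state exactly at the next letter of level $j$. Hence a run on a given word is determined by the set of states it visits. Every matrix entry is thus a sum of at most $2^{h+1}$ products of at most $h$ weights. There are finitely many such sums.

Now consider the words of length $2^h-1$ whose $t$-th letter has level $1+\nu(t)$, where $\nu$ is the $2$-adic valuation. Their levels form the Zimin word $1\,2\,1\,3\,1\,2\,1\cdots$. Their colours are arbitrary, so there are $q^{2^h-1}$ such words.

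Treat the weights as indeterminates. Write a position as $t=2^{j_1-1}+\cdots+2^{j_s-1}$ with $j_1>\cdots>j_s$. The run that visits $j_1,\ldots,j_s,0$ leaves state $j_k$ at position $2^{j_1-1}+\cdots+2^{j_k-1}$. In particular it leaves $j_s$ at position $t$. Its weight is the only monomial of entry $(j_1,0)$ whose set of levels is $\{j_1,\ldots,j_s\}$. The variable of level $j_s$ in this monomial gives the colour at position $t$.

So these words have pairwise distinct matrices of polynomials. They remain distinct at any positive integer point outside the zero sets of finitely many nonzero polynomials.
\end{proof}

Taking $h=d-1$ and $q=\lfloor m/(d-1)\rfloor$ gives the first lower bound, which is trivial if $q=0$.

\subsection{Two Generators}

We first simulate $\mathcal A$, with $q=2$, over six letters. Let $b$ satisfy $2^{b^2}\geq h$. Give the levels distinct names $Z_1,\ldots,Z_h\in\{0,1\}^{b\times b}$, with rows and columns indexed modulo $b$.

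Replace each state $j\geq1$ by a block of $3b+1$ states: $\rho_s$, $\kappa_{s,e}$ and $\iota$, where $s\in\Z/b\Z$ and $e\in\{0,1\}$. State $0$ remains and loops on every letter. The letters are $\mathsf s,\mathsf t,\mathsf r_0,\mathsf r_1,\mathsf f_1,\mathsf f_2$. The transitions from block $j$ are the following.
\begin{itemize}
\item On $\mathsf s$: $\rho_s\to\rho_{s+1}$ and $\kappa_{s,e}\to\kappa_{s-1,e}$.
\item On $\mathsf t$: $\rho_s\to\kappa_{s',Z_j(s,s')}$ for every $s'$.
\item On $\mathsf r_e$: $\kappa_{0,e}\to\rho_0$ and $\kappa_{0,1-e}\to\iota$.
\item The state $\iota$ loops on $\mathsf s,\mathsf t,\mathsf r_0,\mathsf r_1$, and goes to $\rho_0$ on $\mathsf f_1$ and $\mathsf f_2$.
\item On $\mathsf f_c$: the state $\rho_0$ goes, with weight $\theta_{j,c}$, to state $0$ and to the state $\rho_0$ of every block $i<j$.
\end{itemize}

\textbf{Finiteness.} Inside a block, the only choice is that of $s'$ on the letter $\mathsf t$. After the maximal string of letters $\mathsf s$ that follows, there are two possibilities. Either the word ends, and the last state determines $s'$. Or the run must read some $\mathsf r_e$ from a state with first index $0$, which again determines $s'$. So a run is determined by its word, its two end states and the blocks it visits. As in Lemma~\ref{lem:basic}, the monoid is finite.

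\textbf{Size.} Let $u_j$ be the concatenation of the words $\mathsf s^s\,\mathsf t\,\mathsf s^{s'}\,\mathsf r_{Z_j(s,s')}$ over all $0\leq s,s'<b$. From $\rho_0$ in block $i$ there is exactly one run on $u_j$. It ends in $\rho_0$ if $i=j$, and in $\iota$ otherwise. Therefore $u_j\mathsf f_c$ acts on state $0$ and the states $\rho_0$ exactly as $(j,c)$ acts in $\mathcal A$. For the weights of Lemma~\ref{lem:basic}, the monoid has at least $2^{2^h-1}$ elements.

\textbf{From six generators to two.} Let $a_0,\ldots,a_5$ be the six matrices. Let $g$ be the block diagonal matrix with blocks $a_0,\ldots,a_5$, and let $p$ shift the six blocks cyclically. Every product of $g$ and $p$ is a block diagonal matrix with blocks in $\{a_0,\ldots,a_5\}^*$, multiplied by a power of $p$. Hence $\{g,p\}^*$ is finite. It has at least $2^{2^h-1}$ elements, because $p^igp^{6-i}$ acts as $a_i$ on the first block.

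The dimension is $6(h(3b+1)+1)$. Given large $d$, take $b=\lceil\sqrt{\log_2d}\,\rceil$ and the largest $h$ for which this is at most $d$, and pad with zeros. Then $h=\Omega(d/\sqrt{\log d})$, which proves the second lower bound.

\subsection{The Upper Bound}

Let $\varphi:\Sigma^*\to\mat_d(\Q)$ be a morphism with finite image, where $|\Sigma|=m$. Choose a basis in which it is upper block triangular, with irreducible diagonal blocks $\varphi_1,\ldots,\varphi_k$ of dimensions $d_1,\ldots,d_k$. Let $B_i\subseteq\varphi_i(\Sigma^*)$ be a basis of the span of $\varphi_i(\Sigma^*)$.

For a word $w$, indices $i_0<\cdots<i_s$ and letters $a_1,\ldots,a_s$, form the tensor
\[
\sum_{w=w_0a_1w_1\cdots a_sw_s}\varphi_{i_0}(w_0)\otimes\cdots\otimes\varphi_{i_s}(w_s).
\]
Expanding the product in blocks shows that $\varphi(w)$ is a fixed linear function of these tensors. The trace forms of the diagonal blocks are nondegenerate. So each tensor is determined by the integers
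\[
\sum_{w=w_0a_1w_1\cdots a_sw_s}\ \prod_{t=0}^s\tr\bigl(\varphi_{i_t}(w_t)\,b_t\bigr),\qquad b_t\in B_{i_t}.
\]

The total number of these integers is at most $\prod_i(1+md_i^2)$. This is at most $(m+1)^d$, since $(1+m)^e\geq1+em+\binom e2m^2\geq1+me^2$ for $m\geq2$. Each integer has absolute value at most $(|w|+1)^dd^d$. By~\cite[Theorem~1]{BHKST}, every element of the monoid is $\varphi(w)$ for some $w$ of length $2^{O(d^2\log d)}$. Every element is thus determined by $O(d^3\log d)(m+1)^d$ bits. This completes the proof of Theorem~\ref{thm:size}.

\section{Hardness of Membership in Logarithmic Dimension}

\begin{proof}[Proof of Theorem~\ref{thm:membership}]
We reduce from Subset Sum, splitting the instance into groups in the spirit of~\cite{PW}. Take $L$ positive integers with total $U$, and a target $t_0\leq U$. Let $k=2^{d-4}$, and split the integers into $k$ groups of size at most $\lceil L/k\rceil$, numbered $0,\ldots,k-1$. Put $M=kU+1$ and
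\[
S=\{s+M(k+1)^i\mid 0\le i<k,\ s\text{ is a subset sum of group }i\},\qquad
t=t_0+M\sum_{i<k}(k+1)^i .
\]
In a sum of at most $k$ elements of $S$, with repetitions allowed, the parts $s$ add up to less than $M$. Each group is used at most $k$ times, so there are no carries in base $k+1$. Such a sum therefore equals $t$ exactly when it uses one element from each group and the parts $s$ add up to $t_0$.

We adapt the automaton of Section~\ref{sec:basic}, with $h=d-3$. Level $1$ has one letter for each element of $S$, and that element is its weight. Each higher level has a single letter, of weight $1$. We delete the transitions from states $j\geq2$ to state $0$. The monoid is finite by the same argument as before.

Let $f(w)$ be the total weight of the runs on $w$ from the states $1,\ldots,h$ to state $0$. Such a run is determined by the subset of $\{2,\ldots,h\}$ that it visits, and its weight lies in $S$. Hence $f(w)$ is a sum of at most $2^{h-1}=k$ elements of $S$. On a word with the Zimin pattern of levels, all $k$ runs exist, and they leave state $1$ at the $k$ different odd positions. So every sum of exactly $k$ elements of $S$ is a value of $f$. Consequently $f$ takes the value $t$ if and only if the Subset Sum instance has a solution.

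To pass to membership we use the device of~\cite[Section~6]{AGLSW}. Add two states $\mathit{in}$ and $\mathit{out}$, which have no transitions on the old letters. Add a letter $\mathsf{init}$ whose only transitions go from $\mathit{in}$ to $1,\ldots,h$, and a letter $\mathsf{end}$ whose only transition goes from $0$ to $\mathit{out}$. There are now $h+3=d$ states. A nonzero product can contain $\mathsf{init}$ only as its first letter and $\mathsf{end}$ only as its last, so the monoid is still finite. It contains the matrix whose only nonzero entry is $t$, in position $(\mathit{in},\mathit{out})$, if and only if $f$ takes the value $t$.

For NP-hardness, let $k$ be the least power of two with $k\geq L$. The reduction then runs in polynomial time, and $d=O(\log n)$.

For fixed $d$, it produces instances of size $2^{L/k}L^{O(1)}$ from integers of $O(L)$ bits. By the sparsification lemma~\cite{IPZ} and the standard reduction from 3-SAT, ETH implies that for some $\eta>0$ such Subset Sum instances cannot be solved in time $O(2^{\eta L})$. A membership algorithm with running time $O(n^{\varepsilon2^d})$ must read its input, so $\varepsilon2^d\geq1$. It would then solve these instances in time $2^{16\varepsilon L}L^{O(1)}$. Any $\varepsilon<\eta/16$ proves the claim.
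\end{proof}

\section{Discussion}

The exact complexity of the Finiteness Problem remains open, and PSPACE is still the best complexity class known to contain it. Theorem~\ref{thm:algorithm} shows that any superpolynomial difficulty must come from the dimension, and not from the size of the entries or the number of generators. For membership, Theorem~\ref{thm:membership} shows that these other parameters already cause hardness.

The algorithm is exponential because it uses all exterior powers. It would be interesting to know whether a representation of polynomial dimension can replace $\Lambda$ in Proposition~\ref{prop:criterion}. We also know of no superpolynomial lower bound to set against Theorem~\ref{thm:witness}.

Finally, the bit-size bound of~\cite{AGLSW} implies that the generators in the lower bounds of Theorem~\ref{thm:size} need entries of $2^{d^{1-o(1)}}$ bits in every basis, whenever the monoid has doubly exponential size. So a finite monoid need not be conjugate to one whose entries have bit size polynomial in $d$ and $m$.

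\end{document}
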